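\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,latexsym}

\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\del}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Attaching handles to Bryant surfaces with spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Much of what is known about the topology of complete surfaces of constant mean curvature comes from gluing constructions. In Euclidean space, this is how N. Kapouleas \cite{Kap} produced surfaces of nonzero constant mean curvature, and how S.D. Yang \cite{Yan} formed connected sums of minimal surfaces.

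\medskip

In hyperbolic space $\HH^3$, the surfaces of constant mean curvature $1$ ({\small CMC}-$1$ surfaces, or Bryant surfaces) play a special role, because R.L. Bryant \cite{Bry} has shown that they can be described by holomorphic data. The simplest ones are the horospheres and the catenoid cousins. Examples of positive genus were obtained by W. Rossman, M. Umehara and K. Yamada \cite{Ros-Ume-Yam} by deforming minimal surfaces of $\R^3$.

\begin{definition}
An end of a {\small CMC}-$1$ surface is regular if it is conformally a punctured disc and the hyperbolic Gauss map is meromorphic at the puncture. We write ${\cal M}^u_{g,n}$ for the set of connected, complete, embedded {\small CMC}-$1$ surfaces of $\HH^3$ having genus $g$ and $n$ ends, all regular.
\end{definition}
The basic question about these spaces is~:

\medskip

Which pairs $(g,n)$ actually occur ?

\medskip

\noindent
The purpose of this paper is to give a short proof of the following answer, which is the main theorem of F. Pacard and F.A.A. Pimentel \cite{Pac-Pim}.
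\begin{theorem}
\label{th:1}
Assume that either
\begin{enumerate}
\item[(i)] $g=0$ and $n\geq 1$, or
\item[(ii)] $g\geq 1$ and $2n\geq g+5$.
\end{enumerate}
Then ${\cal M}^u_{g,n}$ is not empty.
\end{theorem}
We also recover their result on the position of the ends.
\begin{theorem}
\label{th:2}
Let $p_1,\ldots,p_n$ be distinct points of $\del\HH^3$, with $n\geq 3$. Each of ${\cal M}^u_{0,n}$ and ${\cal M}^u_{1,n}$ contains a surface whose ends are at $p_1,\ldots,p_n$.
\end{theorem}

As in \cite{Pac-Pim}, both statements come from joining tangent horospheres by small necks. By a {\em packing} we mean a finite family of horospheres which bound pairwise disjoint open horoballs.
\begin{theorem}
\label{th:3}
Let ${\cal H}^1,\ldots,{\cal H}^n$, $n\geq 2$, be a packing, and let $p_i\in\del\HH^3$ be the end of ${\cal H}^i$. Let $\Gamma$ be a connected graph on $\{1,\ldots,n\}$ whose edges are $m$ distinct pairs of tangent horospheres. For every small $\e>0$ there is a properly embedded surface in ${\cal M}^u_{m-n+1,\,n}$ with ends at $p_1,\ldots,p_n$. As $\e$ tends to $0$, these surfaces converge to $\cup_i\,{\cal H}^i$ for the Euclidean Hausdorff distance of the ball model.
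\end{theorem}

Let us deduce Theorem~\ref{th:1}. A horosphere settles the case $n=1$. For $n\geq2$, take in the upper half space the horizontal plane at height $1$, together with the spheres of diameter $1$ which rest on the points
\[
\frac k2+(-1)^k\,\frac{\sqrt3}{4}\,\ii\ \in\C,\qquad k=1,\ldots,n-1 .
\]
Two of these points are at distance $1$ if their indices differ by $1$ or $2$, and are further apart otherwise. So we have a packing. The $n-1$ tangencies with the plane form a spanning tree and, when $n\geq3$, there are $(n-2)+(n-3)=2n-5$ other tangencies. Adding $g$ of them to the tree gives a graph with $m-n+1=g$.

\medskip

For Theorem~\ref{th:2}, move three mutually tangent horospheres by an isometry so that their ends are $p_1,p_2,p_3$. Then, for $k=4,\ldots,n$, inflate a small horoball at $p_k$ until it first touches one of the previous ones. The tangency graph is connected and contains a cycle, so it has connected spanning subgraphs with $n-1$ and with $n$ edges.

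\medskip

We know of two earlier proofs of this desingularization result. Pacard and Pimentel solve the mean curvature equation in weighted H\"older spaces, separately near the horospheres and near truncated catenoids, and then match Cauchy data. The second proof, which is the closest to ours, is due to M. Traizet \cite{Tra} and uses Bryant's representation. He opens $2m$ nodes between $n+m$ spheres and builds a Gauss map and a $1$-form from the theory of differentials on degenerating Riemann surfaces. A period problem is solved for the Gauss map, a first implicit function argument places the zeros of the $1$-form, and a second one solves the monodromy problem.

\medskip

We keep the geometric scheme of \cite{Pac-Pim}~: necks of size about $\e$, horoballs shrunk by about $\e\,|\log\e|$, and six real parameters for each neck. We also keep Traizet's idea of opening nodes. Three changes make the proof short.
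\begin{itemize}
\item The holomorphic datum is a $\C^2$-valued spinor. It is given by a Neumann series, and it has no periods to kill and no zeros to place.
\item Bryant's equation is integrated for the point of $\HH^3$ rather than for a matrix. One elementary estimate (Proposition~\ref{pr:3}), valid from the middle of the necks out to infinity, then controls the monodromy, the ends and the embeddedness.
\item The necks are closed by Brouwer's fixed point theorem, so nothing is differentiated with respect to the parameters.
\end{itemize}

Several of the tools come from elsewhere. The global spinor form of Bryant's representation is due to A. Bobenko, T. Pavlyukevich and B. Springborn \cite{Bob-Pav-Spr}. That spinors turn quadratic conditions into linear ones was exploited, for minimal surfaces, by R. Kusner and N. Schmitt \cite{Kus-Sch}. Iterations like the one in \S4.1 were used for $1$-forms by Traizet \cite{Tra-2} and for half-order differentials by M. Tuite and A. Zuevsky \cite{Tui-Zue}. The correspondence between vectors of $\C^2$ and horospheres is developed by D. Mathews \cite{Mat}.

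\medskip

Apart from textbook facts, the proof uses only Bryant's local formula (Proposition~\ref{pr:1}) and Brouwer's theorem. We do not address the other results of \cite{Pac-Pim}, on the structure of the moduli spaces and on nondegeneracy, nor the smooth dependence on $\e$ which is obtained in \cite{Tra}.

\section{Preliminaries}

\subsection{The upper half space and its isometries}

We use the model $\HH^3=\{(w,h)\in\C\times\R\, :\, h>0\}$ with the metric $h^{-2}(|dw|^2+dh^2)$. The M\"obius action of $SL_2(\C)$ on $\del\HH^3=\C\cup\{\infty\}$ extends to a transitive action on $\HH^3$ by orientation preserving isometries. If $F_1,F_2$ are the rows of $F\in SL_2(\C)$, then
\begin{equation}
\label{eq:act}
F\cdot(0,1)=\left(\frac{\langle F_1,F_2\rangle}{|F_2|^2}\,,\,\frac1{|F_2|^2}\right),
\end{equation}
where the Hermitian product is linear in its first argument. A matrix with first column $(\mu,\nu)$, $\nu\neq0$, maps the horosphere $\{h=1\}$ to the sphere of Euclidean diameter $|\nu|^{-2}$ which rests on $\mu/\nu$.

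\subsection{Bryant's representation as a first order system}

For a column vector $s=(P,Q)\in\C^2$, we set
\[
N(s):=\begin{pmatrix}-PQ&P^2\\-Q^2&PQ\end{pmatrix}.
\]
This is the matrix of $v\mapsto\det(s,v)\,s$. Its trace and determinant vanish, and $N(Ms)=MN(s)M^{-1}$ for $M\in SL_2(\C)$. We will use Bryant's theorem \cite{Bry} in the following form (see also \cite[\S3.1]{Tra}).
\begin{proposition}
\label{pr:1}
Let $s=(P,Q)$ be holomorphic and nowhere zero on a disc, and let $F$, with values in $SL_2(\C)$, solve $dF=N(s)\,F\,dz$. Then $f:=F\cdot(0,1)$ is a conformal {\small CMC}-$1$ immersion whose hyperbolic Gauss map is $P/Q$.
\end{proposition}

In terms of $f=(w,h)$, the equation for $F$ gives
\begin{equation}
\label{eq:ode}
dw=\phi^2\,dz-h^2\,\overline{Q^2\,dz},\qquad d\log h=-2\re\,(Q\,\phi\,dz),\qquad\mbox{where}\quad\phi:=P-Qw .
\end{equation}
Indeed, $dF_1=PV\,dz$ and $dF_2=QV\,dz$ with $V:=PF_2-QF_1$. It suffices to differentiate (\ref{eq:act}), using $\langle V,F_2\rangle=\phi\,|F_2|^2$ and the identity $|F_1|^2=(|w|^2+h^2)\,|F_2|^2$, which follows from $\det F=1$.

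\medskip

Now let $\Theta$ be a matrix valued $1$-form on a Riemann surface, which is locally of the form $N(s)\,dz$ with $s$ holomorphic and nowhere zero. By a {\em solution} we mean a map into $\HH^3$ which is locally $F\cdot(0,1)$, with $dF=\Theta F$. This equation is linear and $f(z)=F(z)F(z_0)^{-1}\cdot f(z_0)$. Hence a solution can be given any value at one point, and it then continues uniquely along every path, with a result which depends only on the homotopy class of the path. Replacing $s$ by $Ms$ replaces $f$ by $M\cdot f$.

\section{Setting up the construction}

We fix a packing and a graph as in Theorem~\ref{th:3}. We write $i\sim j$ when $\{i,j\}$ is an edge, and we then denote by $q_{ij}$ the point where ${\cal H}^i$ touches ${\cal H}^j$. Three disjoint open balls cannot have a common boundary point. So $q_{ij}$ lies outside all the other closed horoballs, and different edges give different points.

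\medskip

{\bf The frames~:} Choose $M_i\in SL_2(\C)$ which maps $\{h=1\}$ to ${\cal H}^i$, and let $\xi_i\in\C^2$ be its first column. To work {\em in the $i$-th frame} means to apply $M_i^{-1}$ to all points of $\HH^3$ and all vectors of $\C^2$. In this frame ${\cal H}^i=\{h=1\}$ and, for $j\sim i$, the horosphere ${\cal H}^j$ is a sphere of diameter $1$ resting on some point $x_{ij}\in\C$. Thus $q_{ij}=(x_{ij},1)$, and $|x_{ij}-x_{ik}|\geq1$ for $j\neq k$. By \S2.1 we have, in the $i$-th frame,
\begin{equation}
\label{eq:xi}
\xi_i=(1,0),\qquad\xi_j=\lambda_{ij}\,(x_{ij},1),\qquad|\lambda_{ij}|=1 .
\end{equation}
Since $\lambda_{ij}=\det(\xi_i,\xi_j)$, we have $\lambda_{ji}=-\lambda_{ij}$. Composing $M_i$ with a horizontal translation, we may assume that the points $x_{ij}$, $j\sim i$, are nonzero and have distinct arguments.

The change of frame $M_i^{-1}M_j$ sends $(x_{ji},1)$ to $(x_{ij},1)$. Its differential at this point is a rotation of $\C\times\R$ which reverses the vertical direction. It therefore has the form
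\begin{equation}
\label{eq:frame}
(\dot w,\dot h)\longmapsto(\omega_{ij}\,\overline{\dot w},\,-\dot h),\qquad|\omega_{ij}|=1 .
\end{equation}

\medskip

{\bf The parameters~:} Let $\e>0$ be small and set $\eta:=\e\,|\log\e|$. Each edge carries three complex parameters $\alpha_{ij}$, $\alpha_{ji}$ and $b_{ij}=b_{ji}$, subject to
\begin{equation}
\label{eq:par}
|\alpha_{ij}|\leq1,\qquad|\alpha_{ji}|\leq1,\qquad|b_{ij}-1|\leq1/2 .
\end{equation}
For all $i\sim j$ we define
\[
a_{ij}:=x_{ij}+\sqrt\e\,\alpha_{ij},\qquad t_{ij}:=-\frac{\e\,b_{ij}}{\lambda_{ij}}=-t_{ji},\qquad\zeta_{ij}(z):=\frac{z-a_{ij}}{t_{ij}} .
\]
Unless otherwise stated, the constants $C$ and those implied by ${\cal O}(\cdot)$ depend only on $\Gamma$ and on the matrices $M_i$.

\medskip

{\bf The Riemann surface $\Sigma$~:} The $i$-th {\em sheet} is the closed domain
\[
D_i:=\{z\in\C\ :\ |\zeta_{ij}(z)|\geq1\ \mbox{ for all }j\sim i\}.
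\]
On $D_i$ we write $r:=\min_{j\sim i}|z-a_{ij}|$, so that $r\geq\e/2$ and $|z|\leq r+C$.

Let $\Sigma$ be obtained from the disjoint union of the sheets by gluing, for each edge, the circle $C_{ij}:=\{|\zeta_{ij}|=1\}$ of $D_i$ to the circle $C_{ji}$ of $D_j$ according to the rule
\[
\zeta_{ij}\,\zeta_{ji}=1 .
\]
The function $\zeta$ equal to $\zeta_{ij}$ on $D_i$ and to $1/\zeta_{ji}$ on $D_j$ serves as a holomorphic coordinate near this circle. For fixed $R>1$ and small $\e$, we call the annulus
\[
A_{ij}(R):=\{1/R\leq|\zeta|\leq R\}\subset\Sigma
\]
a {\em neck}. Adding to each sheet its point at infinity gives a compact connected Riemann surface of Euler characteristic $2n-2m$. Hence $\Sigma$ has genus $m-n+1$ and $n$ punctures.

\medskip

{\bf Strategy~:} For the constant spinor $s=\xi_i$, the system (\ref{eq:ode}) has the solution $(z,1)$ in the $i$-th frame, and this parameterizes ${\cal H}^i$. We correct these constant spinors so that they define a form $\Theta$ on $\Sigma$. We then start a solution on each sheet slightly inside the horoball, and choose the parameters so that these $n$ solutions fit together.

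\section{Mean curvature $1$ surfaces close to the horospheres}

\subsection{Linear analysis}

\begin{proposition}
\label{pr:2}
For small $\e$ and all parameters satisfying (\ref{eq:par}), there are holomorphic, nowhere vanishing maps $s_i:D_i\cup\{\infty\}\to\C^2$, depending continuously on the parameters, such that
\begin{equation}
\label{eq:s}
s_i=\xi_i+\sum_{j\sim i}\frac{\xi_j+{\cal O}(\e)}{\zeta_{ij}}
\end{equation}
and such that the forms $N(s_i)\,dz$ are the restrictions of a holomorphic form $\Theta$ on $\Sigma$. On $A_{ij}(R)$ we have, with a constant depending on $R$,
\begin{equation}
\label{eq:neck}
\Theta=N\big(\xi_i+\zeta^{-1}\xi_j+{\cal O}(\e)\big)\,t_{ij}\,d\zeta .
\end{equation}
\end{proposition}
{\bf Proof~:} We look for $s_i$ in the form
\[
s_i=\xi_i+\sum_{j\sim i}\zeta_{ij}^{-1}\,u_{ji}(t_{ji}/\zeta_{ij}),
\]
where each $u_{ji}$ is a bounded holomorphic map from the disc $\{|y|<1/2\}$ to $\C^2$. We require $u_{ij}$ to be what is left of $s_i$, near $a_{ij}$, when the $j$-th term is removed~:
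\[
u_{ij}(y)=\xi_i+\sum_{k\sim i,\ k\neq j}\zeta_{ik}^{-1}\,u_{ki}(t_{ki}/\zeta_{ik}),\qquad\mbox{where}\quad\zeta_{ik}=\zeta_{ik}(a_{ij}+y).
\]
This is a linear equation $u=\xi+Tu$ for the collection $u=(u_{ij})$. Since $|a_{ij}+y-a_{ik}|\geq1/4$, we have $\zeta_{ik}^{-1}={\cal O}(\e)$, so that $\|T\|={\cal O}(\e)$ for the supremum norm. Moreover $T$ only evaluates $u$ in $\{|y|\leq1/4\}$, so by Cauchy's estimates it depends continuously, in norm, on the parameters. Hence $u=\sum_{l\geq0}T^l\xi$ solves the equation, is continuous in the parameters, and satisfies $u_{ij}=\xi_i+{\cal O}(\e)$. This gives (\ref{eq:s}).

If $a_{ij}$ is the center nearest to $z$, then (\ref{eq:s}) yields $\det(s_i(z),\xi_j)=\lambda_{ij}+{\cal O}(\e)$, and so $s_i(z)\neq0$. Also $s_i(\infty)=\xi_i\neq0$.

Finally, on $A_{ij}(R)\cap D_i$ we have by construction
\[
N(s_i)\,dz=N\big(u_{ij}(t_{ij}\zeta)+\zeta^{-1}u_{ji}(t_{ji}/\zeta)\big)\,t_{ij}\,d\zeta .
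\]
The right hand side is holomorphic on the whole neck. It is unchanged when $(i,j,\zeta)$ is replaced by $(j,i,1/\zeta)$, because $N(\zeta s)=\zeta^2N(s)$ and $t_{ji}\,d(1/\zeta)=\zeta^{-2}\,t_{ij}\,d\zeta$. So it also equals $N(s_j)\,dz$ on $A_{ij}(R)\cap D_j$. This defines $\Theta$ and proves (\ref{eq:neck}). \hfill$\Box$

\subsection{Integration of the nonlinear system}

We fix $i$ and work on $D_i$ in the $i$-th frame. All sums are over $j\sim i$. By (\ref{eq:xi}) and (\ref{eq:s}), the components of $s_i$ are
\begin{equation}
\label{eq:PQ}
P=1-\e\sum_j\frac{b_{ij}\,x_{ij}}{z-a_{ij}}+{\cal O}(\e^2/r),\qquad
Q=-\e\sum_j\frac{b_{ij}}{z-a_{ij}}+{\cal O}(\e^2/r).
\end{equation}

The {\em standard path} between two points of $D_i$ is the segment which joins them, with each chord of a circle $C_{ij}$ replaced by a shortest arc. Its length is at most twice the distance between the two points. An {\em admissible path} is a standard path starting at $0$, possibly followed by a motion along one circle $C_{ij}$ through a total angle at most $4\pi$.

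Set $\ell:=\log\frac{1+r}{\e}$. If we integrate along an admissible path up to any of its points, then
\begin{equation}
\label{eq:int}
\int|dz|\leq C\,(1+r),\qquad\int\frac{|dz|}{r}\leq C\,\ell,\qquad\int\frac{|dz|}{r^2}\leq\frac C\e ,
\end{equation}
where the right hand sides are evaluated at that point. Indeed, the arcs have total length ${\cal O}(\e)$, and $r\geq\e/2$. On the straight parts we use $r^{-k}\leq\sum_j|z-a_{ij}|^{-k}$ and $|z-a_{ij}|\geq\max(|\tau|,\e/2)$, where $\tau$ is the arc length on the line, measured from the orthogonal projection of $a_{ij}$. This argument also gives the last bound in (\ref{eq:int}) for every standard path.

\begin{proposition}
\label{pr:3}
Let $\e$ be small, and continue the solution with value $(0,e^{2\eta})$ at $z=0$ along an admissible path. At every point of this path,
\begin{align}
w&=z+{\cal O}\big(\e\,(1+r)\big),\label{eq:w}\\
\log h&=2\eta+2\e\re\sum_jb_{ij}\int_0^z\frac{dz}{z-a_{ij}}+{\cal O}(\e^{3/2}\,\ell),\label{eq:h}\\
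\phi&=1+\e^{3/2}\sum_j\frac{b_{ij}\,\alpha_{ij}}{z-a_{ij}}+{\cal O}(\e),\label{eq:phi}\\
|\phi^2-1|+|hQ|^2&\leq C\,(\e+\e^2/r^2).\label{eq:lip}
\end{align}
\end{proposition}
{\bf Proof~:} The inequalities
\begin{equation}
\label{eq:boot}
|w-z|\leq\sqrt\e\,(1+r),\qquad h\leq2\,(1+r)
\end{equation}
are strict at $z=0$. Consider an initial portion of the path on which they hold. There $1+|w|\leq C(1+r)$, so the error terms of (\ref{eq:PQ}) contribute ${\cal O}(\e^2(1+r)/r)={\cal O}(\e)$ to $\phi=P-Qw$. Writing $w-x_{ij}=(z-a_{ij})+\sqrt\e\,\alpha_{ij}+(w-z)$, we find
\begin{equation}
\label{eq:phi0}
\phi=1+\e\sum_jb_{ij}\,\frac{\sqrt\e\,\alpha_{ij}+w-z}{z-a_{ij}}+{\cal O}(\e).
\end{equation}
Thus $\phi-1={\cal O}(\e+\e^{3/2}/r)$. This is ${\cal O}(\sqrt\e)$ because $r\geq\e/2$, and it is also ${\cal O}(\e+\e^2/r^2)$ because $2\e^{3/2}/r\leq\e+\e^2/r^2$. As $hQ={\cal O}(\e+\e/r)$, we obtain (\ref{eq:lip}). The system (\ref{eq:ode}) now reads
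\[
dw=dz+{\cal O}(\e+\e^2/r^2)\,|dz|,\qquad
d\log h=2\e\re\sum_j\frac{b_{ij}\,dz}{z-a_{ij}}+{\cal O}(\e^{3/2}/r)\,|dz| .
\]
Integrating with the help of (\ref{eq:int}) gives (\ref{eq:w}) and (\ref{eq:h}) on the portion considered.

In particular $|w-z|\leq C\e\,(1+r)$ and $|\log h|\leq C\e\,\ell$, whence $h\leq e^{C\eta}(1+r)^{C\e}$. For small $\e$, the inequalities (\ref{eq:boot}) are therefore strict on this portion. By continuity they hold along the whole path. Inserting (\ref{eq:w}) into (\ref{eq:phi0}) gives (\ref{eq:phi}). \hfill$\Box$

\section{Gluing the sheets}

{\bf The closing conditions~:} Let $\gamma_{ij}$ be the path in $D_i$ which follows the segment $[0,a_{ij}]$ until it meets $C_{ij}$, and then follows $C_{ij}$ to the point $\zeta_{ij}=1$. The segment misses the other circles, because the points $x_{ik}$ have distinct arguments. As the parameters vary, the argument of $\zeta_{ij}$ at the meeting point stays in an interval of length less than $\pi$. So the arc can be chosen to have angle at most $2\pi$ and to depend continuously on the parameters.

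In the $i$-th frame, let $f_{ij}=(w_{ij},h_{ij})$ be the value of the solution of Proposition~\ref{pr:3} at the end of $\gamma_{ij}$. Let $f'_{ij}=(w'_{ij},h'_{ij})$ be its value after one more counterclockwise turn around $C_{ij}$. Finally, let
\[
\hat f_{ij}=(\hat w_{ij},\hat h_{ij}):=M_i^{-1}M_j\cdot f_{ji}
\]
be the value at the same point of $\Sigma$, and in the same frame, of the solution which comes from $D_j$. These three points depend continuously on the parameters. We want to solve
\begin{equation}
\label{eq:close}
f'_{ij}=f_{ij}=\hat f_{ij}\qquad\mbox{for all}\quad i\sim j,\quad i<j .
\end{equation}

Assume that (\ref{eq:close}) holds. Since $C_{ij}$ and $C_{ji}$ are the same loop of $\Sigma$ up to orientation, we also have $f'_{ji}=f_{ji}$. For every $i$, the loops $\gamma_{ij}\,C_{ij}\,\gamma_{ij}^{-1}$, $j\sim i$, generate $\pi_1(D_i,0)$, so the solution on $D_i$ is single valued. The solutions on two adjacent sheets agree at one point of their common circle, hence they continue each other across it. We thus obtain a solution defined on all of $\Sigma$.

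\begin{lemma}
\label{le:1}
Uniformly in the parameters, we have
\begin{align*}
f_{ij}&=\big(x_{ij}+\sqrt\e\,\alpha_{ij}\,,\ 1+2\eta\,(1-\re b_{ij})\big)+{\cal O}(\e),\\
\hat f_{ij}&=\big(x_{ij}+\sqrt\e\,\omega_{ij}\,\overline{\alpha_{ji}}\,,\ 1-2\eta\,(1-\re b_{ij})\big)+{\cal O}(\e),\\
\log(h'_{ij}/h_{ij})&=-4\pi\e\,\im b_{ij}+{\cal O}(\sqrt\e\,\eta),\\
w'_{ij}-w_{ij}&=4\pi\ii\,\e^{3/2}\,b_{ij}\,\alpha_{ij}+{\cal O}(\e\,\eta).
\end{align*}
\end{lemma}
{\bf Proof~:} On $C_{ij}$ we have $\e\,\ell={\cal O}(\eta)$. The integral of $dz/(z-a_{ik})$ along $\gamma_{ij}$ is $\log\e+{\cal O}(1)$ if $k=j$, and ${\cal O}(1)$ otherwise. Since $\eta^2={\cal O}(\e)$, the first formula follows from (\ref{eq:w}) and (\ref{eq:h}). The second follows from the first one, written for $f_{ji}$, together with (\ref{eq:frame}) and Taylor's formula. The third follows from (\ref{eq:h}) and the residue theorem.

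Finally, along $C_{ij}$ we have $h=1+{\cal O}(\eta)$, so that (\ref{eq:phi}) and (\ref{eq:PQ}) give
\[
\phi^2=1+\frac{2\,\e^{3/2}\,b_{ij}\,\alpha_{ij}}{z-a_{ij}}+{\cal O}(\e),\qquad
h^2Q^2=\frac{\e^2\,b_{ij}^2}{(z-a_{ij})^2}+{\cal O}(\eta).
\]
Integrating the first equation of (\ref{eq:ode}) around this circle, whose length is ${\cal O}(\e)$, yields the last formula. \hfill$\Box$

\medskip

{\bf The fixed point argument~:} Let $v:=(\alpha_{ij},\alpha_{ji},b_{ij}-1)_{i\sim j,\,i<j}$, which ranges over the closed polydisc of $\C^{3m}$ defined by (\ref{eq:par}). The conditions (\ref{eq:close}) say exactly that $v$ is a zero of the continuous map $E$ with components
\[
E_{ij}(v):=\left(\frac{w'_{ij}-w_{ij}}{4\pi\ii\,\e^{3/2}\,b_{ij}}\ ,\quad\frac{w_{ij}-\hat w_{ij}}{\sqrt\e}\ ,\quad\frac{\hat h_{ij}-h_{ij}}{4\eta}-\frac{\ii}{4\pi\e}\,\log\frac{h'_{ij}}{h_{ij}}\right).
\]
By Lemma~\ref{le:1},
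\[
E_{ij}(v)=\big(\alpha_{ij}\,,\ \alpha_{ij}-\omega_{ij}\,\overline{\alpha_{ji}}\,,\ b_{ij}-1\big)+{\cal O}(1/|\log\e|).
\]
In other words $E(v)=Lv+{\cal O}(1/|\log\e|)$, where $L$ is an invertible $\R$-linear map which does not depend on $\e$. For small $\e$, the map $v\mapsto v-L^{-1}E(v)$ therefore sends the polydisc into itself. By Brouwer's theorem it has a fixed point. This point is a zero of $E$, and it satisfies
\begin{equation}
\label{eq:b}
b_{ij}=1+{\cal O}(1/|\log\e|).
\end{equation}
From now on we fix these values of the parameters. By Proposition~\ref{pr:1}, the resulting solution is a conformal {\small CMC}-$1$ immersion $f:\Sigma\to\HH^3$. Every point of $D_i$ is reached by an admissible path, so the estimates of Proposition~\ref{pr:3} hold on the whole sheet.

\section{The ends and the embeddedness of the solutions}

{\bf The ends~:} In the $i$-th frame, (\ref{eq:w}) shows that $w\to\infty$ as $z\to\infty$ in $D_i$. This means that $f(z)$ tends to $p_i$. Hence $f$ is proper, and in particular complete. Its hyperbolic Gauss map extends to the punctures, because $s_i$ is holomorphic and nonzero at $\infty$. So the ends are regular. Moreover, (\ref{eq:w}) and (\ref{eq:h}) show that $f-(z,1)$ tends to $0$ with $\e$, uniformly for bounded $z\in D_i$, while $|w|\geq|z|/2$ for $|z|\geq1$. This gives the convergence stated in Theorem~\ref{th:3}.

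\medskip

It remains to prove that $f$ is injective. We denote by $h_k:\Sigma\to\R$ the height of $f$ in the $k$-th frame, so that $f$ lies in the $k$-th open horoball exactly where $h_k>1$. We first show that, away from the necks, each sheet stays in its own horoball.

\begin{lemma}
\label{le:2}
For small $\e$, we have $\log h_i\geq\e\,\log(r/\e)-C\e$ on $D_i$.
\end{lemma}
{\bf Proof~:} By (\ref{eq:h}), (\ref{eq:b}) and (\ref{eq:int}),
\[
\log h_i=2\eta+2\e\sum_j\log\frac{|z-a_{ij}|}{|a_{ij}|}+{\cal O}\big(\e\,\ell/|\log\e|\big).
\]
One of the distances $|z-a_{ij}|$ equals $r$ and the others are at least $1/4$. So the first two terms add up to at least $2\e\log(r/\e)-C\e$. Since $1+r\leq3r/\e$, we have $\ell\leq|\log\e|+\log(3r/\e)$. For small $\e$, the error term is therefore bounded by $C\e+\e\log(3r/\e)$, and the result follows. \hfill$\Box$

\medskip

Next we show that the necks are small catenoids.

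\begin{lemma}
\label{le:3}
Fix $R>1$. As $\e$ tends to $0$, the image $f(A_{ij}(R))$ shrinks to the point $q_{ij}$. For small $\e$, the map $f$ is injective on $A_{ij}(R)$, and $h_k\leq1+C_R\,\e$ on $A_{ij}(R)$ for every $k$.
\end{lemma}
{\bf Proof~:} We work in the $i$-th frame and allow the constants to depend on $R$. By (\ref{eq:neck}) we have $\Theta={\cal O}(\e)\,d\zeta$, and so $f=f_{ij}+{\cal O}(\e)$ on the neck. Lemma~\ref{le:1} and (\ref{eq:b}) then give
\[
f=\big(x_{ij}+{\cal O}(\sqrt\e),\,1+{\cal O}(\e)\big).
\]
This proves the first claim and the bound on $h_i$. The bound on $h_j$ follows by symmetry. For any other $k$ we have $h_k<1$, because $q_{ij}$ lies outside the $k$-th closed horoball.

We now write (\ref{eq:ode}) on the whole neck, in the coordinate $z=a_{ij}+t_{ij}\zeta$. By (\ref{eq:neck}), (\ref{eq:xi}) and (\ref{eq:b}), we have uniformly, as $\e$ tends to $0$,
\[
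\phi\to1,\qquad h\to1,\qquad Q\to\lambda_{ij}/\zeta,\qquad t_{ij}/\e\to-\overline{\lambda_{ij}} .
\]
Hence $\e^{-1}df$ converges uniformly to the differential of
\[
\zeta\longmapsto\left(-\overline{\lambda_{ij}}\,\big(\zeta+1/\bar\zeta\,\big)\,,\ 2\log|\zeta|\right),
\]
which is an embedding of the annulus onto a piece of a catenoid. So $\e^{-1}(f-f_{ij})$ converges in the ${\cal C}^1$ topology to an embedding of a compact annulus, and it is injective for small $\e$. \hfill$\Box$

\medskip

{\bf Injectivity~:} Suppose that $f(z)=f(z')$ for two distinct points of $\Sigma$. By Lemma~\ref{le:3}, we reach a contradiction for small $\e$ if we show that $z$ and $z'$ lie in a common neck $A_{ij}(R)$, with $R$ independent of $\e$.

\medskip

\noindent
{\em Case 1~: both points belong to the same sheet $D_i$.} We work in the $i$-th frame and integrate $dw-dz$ along the standard path from $z$ to $z'$. By (\ref{eq:ode}) and (\ref{eq:lip}),
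\[
|z-z'|\leq C\int(\e+\e^2/r^2)\,|dz| .
\]
The path has length at most $2\,|z-z'|$, so the first term on the right can be absorbed, which leaves
\[
|z-z'|\leq C\e^2\int\frac{|dz|}{r^2} .
\]
By (\ref{eq:int}), it follows that $|z-z'|={\cal O}(\e)$. Bounding the integral instead by $2\,|z-z'|/(\min r)^2$, we see that $r={\cal O}(\e)$ at some point of the path. Hence $z$ and $z'$ are both within ${\cal O}(\e)$ of the same center $a_{ij}$, as required.

\medskip

\noindent
{\em Case 2~: $z\in D_i$ and $z'\in D_k$, with $i\neq k$.} The open horoballs are disjoint, so after exchanging the two points if necessary we have $h_i(z)\leq1$. By Lemma~\ref{le:2}, $r(z)={\cal O}(\e)$. Thus $z$ lies in a neck $A_{ij}(R_0)$, with $R_0$ independent of $\e$. By Lemma~\ref{le:3},
\[
h_k(z')=h_k(z)\leq1+C_{R_0}\,\e .
\]
Lemma~\ref{le:2}, applied on $D_k$, now shows that $z'$ lies in a neck $A_{kl}(R)$, with $R\geq R_0$ independent of $\e$. The images of different necks shrink to different points, so $\{k,l\}=\{i,j\}$, as required.

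\medskip

Thus, for small $\e$, the map $f$ is a proper injective immersion, and hence an embedding. This proves Theorem~\ref{th:3}, and with it Theorems~\ref{th:1} and~\ref{th:2}.

\begin{remark}
Although this is not needed above, the ends are of the same type as in \cite{Pac-Pim}. A properly embedded annular {\small CMC}-$1$ end has finite total curvature \cite{Col-Hau-Ros}, and an embedded regular end of finite total curvature is asymptotic to a catenoid cousin or to a horosphere \cite{SaE-Tou}. Lemma~\ref{le:2} shows that $h_i\to\infty$ along the $i$-th end, which excludes the horosphere.
\end{remark}

\end{document}
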